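\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\st}{\preccurlyeq}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pleq}{\leq_{\mathrm{pp}}}
\newcommand{\wleq}{\leq^{\mathrm{weak}}_{\mathrm{pp},\infty}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\claim}[1]{\smallskip\noindent\underline{Claim #1.}}
\newcommand{\pf}[1]{\smallskip\noindent\emph{Proof of Claim #1.}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
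\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Amalgamation in the lattice of AECs of modules]{Amalgamation in the lattice of abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyttinen, Mazari-Armida and Paolini introduced the lattice $\LL_R$ of strong submodel relations on the class of all $R$-modules, and proved results on amalgamation and stability under syntactic hypotheses. For every ring $R$, we determine which members of $\LL_R$ have amalgamation: they are the relations ``every homomorphism $A\to E$ extends to $B$'', for a fixed pure-injective module $E$. In particular, purity is the only relation above purity with amalgamation. We show that weak infinitary purity differs from purity unless $R$ is left pure semisimple, and that $\LL_R$ has an unstable member unless $R$ is semisimple. For abelian groups, we list the relations with amalgamation and construct an antichain of the largest possible size below purity.
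\end{abstract}

\maketitle

\section{Introduction}

Abstract elementary classes (AECs) are Shelah's setting \cite{Sh} for model theory beyond first-order logic, and classes of modules have become one of their main sources of examples. Most work on these examples fixes the strong submodel relation, usually purity, and varies the class. Hyttinen, Mazari-Armida and Paolini \cite{HMP} recently proposed to do the opposite. They keep the class $\rmod$ of all modules and consider every relation that contains the direct summand relation and makes $\rmod$ an AEC. Under reverse inclusion these relations form a lattice $\LL_R$, with a part $\LL^1_R$ below purity and a part $\LL^2_R$ above it.

The main model-theoretic results of \cite{HMP} concern relations defined by formulas. The \emph{pleasant} relations, which lie in $\LL^1_R$, have amalgamation and are tame and stable. Members of $\LL_R$ defined by a set of infinitary pp-formulas with finitely many free variables are stable. For $R=\Z$, amalgamation fails for every \emph{positive syntactic} relation above the weak infinitary purity $\wleq$. (These notions are recalled in Section~\ref{s-prel}.)

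Our first result settles the amalgamation problem for the whole lattice, over every ring and with no syntactic hypothesis. Given a module $E$, write $A\leq_EB$ if $A$ is a submodule of $B$ and every homomorphism $A\to E$ extends to $B$.

\begin{theorem}\label{A}
Let $R$ be a ring and let ${\st}\in\LL_R$.
\begin{enumerate}[(1)]
\item (Theorem \ref{main}) $(\rmod,\st)$ has the amalgamation property if and only if ${\st}={\leq_E}$ for some pure-injective module $E$. In that case $\st$ lies below purity. Hence purity is the only member of $\LL^2_R$ with amalgamation.
\item (Corollary \ref{types}) If $(\rmod,\st)$ has the amalgamation property, then it is $(<\aleph_0)$-tame, and it is $\lambda$-stable whenever $\lambda^{\operatorname{card}(R)+\aleph_0}=\lambda$.
\item (Corollary \ref{L2}) If $R$ is not left pure semisimple and $\st$ lies above $\wleq$, then $(\rmod,\st)$ does not have the amalgamation property.
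\end{enumerate}
\end{theorem}

Part (1) contains both halves of \cite[Theorem 1.2]{HMP}. Part (2) extends \cite[Theorem 1.1(1)]{HMP} from pleasant relations to all relations with amalgamation. Part (3) extends \cite[Theorem 1.2(2)]{HMP} from $\Z$ to every ring for which it can hold, since over a left pure semisimple ring $\LL^2_R$ consists of purity alone.

The proof of (1) starts from the observation that the difference of two strong embeddings into an amalgam can be used to extend an arbitrary homomorphism. This yields closure under pushouts, and then smoothness forces every pure embedding to be strong. For (3) we prove a statement of pure algebra: ${\wleq}={\pleq}$ only if $R$ is left pure semisimple (Theorem \ref{weak}). In \cite{HMP} the two relations are separated when some finitely generated module is not pure-injective, a condition that no Artin algebra satisfies.

We next ask for which rings the syntactic hypotheses of \cite{HMP} can simply be deleted. For stability as well as for amalgamation, the answer is: only when the lattice in question is trivial.

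\begin{theorem}\label{B}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item (Theorem \ref{L1}) All members of $\LL^1_R$ are stable if and only if all have amalgamation, if and only if $R$ is von Neumann regular.
\item (Corollary \ref{L2}) All members of $\LL^2_R$ have amalgamation if and only if $R$ is left pure semisimple.
\item (Theorem \ref{L}) All members of $\LL_R$ are stable if and only if all have amalgamation, if and only if $R$ is semisimple.
\end{enumerate}
\end{theorem}

We do not know whether (2) also holds for stability (Question \ref{q}), and we do not characterize the stable members of $\LL_R$. Over $\Z$ we obtain more precise information.

\begin{theorem}\label{C}\
\begin{enumerate}[(1)]
\item (Theorem \ref{Z}) Exactly $2^{\aleph_0}$ members of $\LL_\Z$ have amalgamation. A positive syntactic member has amalgamation if and only if it is pleasant.
\item (Theorem \ref{anti}) $\LL^1_\Z$ has an antichain of cardinality $2^{2^{\aleph_0}}$.
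\item (Propositions \ref{Zunst} and \ref{spec}) Both $\LL^1_\Z$ and $\LL^2_\Z$ have unstable members. Some positive syntactic member of $\LL^1_\Z$ is $\lambda$-stable exactly when $\lambda^{2^{\aleph_0}}=\lambda$.
\end{enumerate}
\end{theorem}

These results answer the amalgamation part of Question 4.19 of \cite{HMP}, its Question 5.2, and the question in its Remark 5.6.

We mention the closest related work. Paolini and Shelah \cite{PS} constructed unstable AECs of torsion-free groups under purity; see also \cite{HMW}. There the instability comes from the class, whereas ours comes from the relation. They also proved that an AEC of modules with amalgamation is stable if there is a strongly compact cardinal above its L\"owenheim--Skolem number. Carnevale and Paolini \cite{CP} proved almost stability for relations on $\rmod$ that contain the direct summand relation and satisfy \emph{strong coherence}. Lemma \ref{cancel} shows that amalgamation implies strong coherence. Relations of the form $\leq_E$ are classical in relative homological algebra \cite{Sk}, and exact structures have been related to pure-injective modules by Schlegel \cite{Sc} and Sauter \cite{Sa}. The new point in Theorem \ref{A}(1) is that amalgamation alone produces such a structure. Finally, Theorems \ref{weak} and \ref{L} use results of Osofsky \cite{Os1,Os2} and of G\'omez Pardo and Guil Asensio \cite{GG}.

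Section 2 collects the preliminaries. Section 3 classifies the relations with amalgamation. Section 4 treats the sublattices $\LL^1_R$ and $\LL^2_R$, and Section 5 treats $\LL_\Z$.

\section{Preliminaries and basic results}\label{s-prel}

\subsection{Model theory of modules}

Rings are nonzero and unital, and modules are left modules unless we say otherwise. We put $\kappa_R=\operatorname{card}(R)+\aleph_0$. We write $\leq$ for the submodule relation, $\pleq$ for purity, and $\pp^M(\bar a)$ for the set of first-order pp-formulas true of $\bar a$ in $M$. A ring is \emph{left pure semisimple} if every pure embedding splits. The following facts can be found in \cite[Chapters 1 and 4]{Pr}.

\begin{fact}\label{pp}\
\begin{enumerate}[(1)]
\item The pp-type of a finite tuple $\bar c$ in a finitely presented module $C$ is generated by one formula $\varphi$, and every solution of $\varphi$ in any module is the image of $\bar c$ under a homomorphism from $C$. Every pp-formula has such a \emph{free realization} $(C,\bar c)$.
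\item Let $N$ be pure-injective. Every finitely solvable system of linear equations over $N$ is solvable in $N$. If $\pp^M(\bar a)\subseteq\pp^N(\bar b)$, for tuples of any length, then some homomorphism $M\to N$ sends $\bar a$ to $\bar b$. If $N$ is indecomposable, its endomorphism ring is local.
\item A tuple $\bar a$ of a pure-injective module lies in a direct summand $H(\bar a)$, its \emph{hull}, such that every endomorphism of $H(\bar a)$ fixing $\bar a$ is an automorphism. By (2), a homomorphism from $H(\bar a)$ that preserves the pp-type of $\bar a$ is a split monomorphism. The hull of a pure submodule is its pure-injective envelope.
\item $R$ is left pure semisimple if and only if every pp-type in one variable is finitely generated.
\end{enumerate}
\end{fact}

\emph{Infinitary pp-formulas} are built from linear equations by set-sized conjunctions and existential quantifications. For a class $\Sigma$ of them, $A\leq_\Sigma B$ means that $A\leq B$ and each formula of $\Sigma$ has the same truth value in $A$ and in $B$ on tuples from $A$. Following \cite{HMP}, relations of this form are called \emph{positive syntactic}. They are closed under direct products, because infinitary pp-formulas commute with products.

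A relation is \emph{pleasant} if it is $\leq_\Sigma$ for a set $\Sigma$ of first-order formulas $\exists\bar y\,(H\bar y=K\bar x)$, with $H,K$ matrices, that contains $\exists\bar y\,(H\bar y=\bar z)$ along with each such formula. \emph{Weak infinitary purity} $\wleq$ is $\leq_\Sigma$ for the class $\Sigma$ of all formulas $\exists\bar y\bigwedge_i\psi_i(\bar x,\bar y)$, where $\bar x,\bar y$ are finite and each $\psi_i$ is a first-order pp-formula.

\subsection{Abstract elementary classes}

For the axioms of AECs see \cite{Ba}. The lattice $\LL_R$ consists of the relations $\st$ that contain the direct summand relation and for which $(\rmod,\st)$ is an AEC. A relation lies \emph{above} another if it is contained in it. Thus members of $\LL^1_R$ contain $\pleq$, and members of $\LL^2_R$ are contained in $\pleq$.

Fix ${\st}\in\LL_R$. A map $f:A\to B$ is \emph{strong} if it is injective and $f(A)\st B$. We use the axioms in the following form.
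\begin{enumerate}[$\bullet$]
\item Split monomorphisms and composites of strong maps are strong.
\item \emph{Coherence:} if $g$ and $gf$ are strong, then so is $f$.
\item Each term of a $\st$-increasing chain is strong in the union of the chain.
\item \emph{Smoothness:} a directed union of strong submodules of $B$ is strong in $B$.
\end{enumerate}
The last statement is the standard extension of the chain axiom to directed families. The \emph{amalgamation property} says that two strong maps with the same domain can be completed to a commutative square of strong maps.

For $X\subseteq B$ and $b\in B$, the Galois type $\gtp(b/X;B)$ is the class of $(b,X,B)$ under the equivalence relation generated by strong maps that fix $X$ and respect the distinguished element. Under amalgamation, equality of two types is witnessed by strong maps into a single module. We call $\st$ \emph{$\lambda$-stable} if over each module $A$ of cardinality $\lambda$ at most $\lambda$ types are realized in strong extensions of $A$, and \emph{stable} if this holds for unboundedly many $\lambda$. It is \emph{$(<\aleph_0)$-tame} if distinct types over $A$ always differ over a finite subset.

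\begin{fact}\label{hmp}\
\begin{enumerate}[(1)]
\item \cite[Lemma 4.29 and Remark 4.27]{HMP} The relation $\wleq$ belongs to $\LL^2_R$. If $A$ is finitely generated and not pure-injective, then $\wleq$ fails between $A$ and its pure-injective envelope.
\item \cite[Theorem 4.38, Claim 3 of the proof]{HMP} Let $\mu\geq\kappa_R$. Suppose that ${\leq_\Sigma}\in\LL_R$, and that each formula of $\Sigma$ has finitely many free variables and asserts the solvability of a system of at most $\mu$ linear equations. Then $\leq_\Sigma$ is $\lambda$-stable whenever $\lambda^{2^\mu}=\lambda$.
\end{enumerate}
\end{fact}

\section{The amalgamation property in $\LL_R$}

\subsection{Basic results}

Throughout this subsection, ${\st}\in\LL_R$ has the amalgamation property.

\begin{lemma}\label{extend}
If $f:A\to B$ is strong and $u:A\to C$ is any homomorphism, then there are $D$ with $C\st D$ and a homomorphism $v:B\to D$ with $vf=u$.
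\end{lemma}
\begin{proof}
The maps $(1,0)$ and $(1,u)$ from $A$ to $A\oplus C$ are split monomorphisms, hence strong. Amalgamating $f$ with $(1,0)$ gives $A\oplus C\st D_1$ and $v_1:B\to D_1$ with $v_1f=(1,0)$. Amalgamating $f$ with $(1,u):A\to D_1$ gives $D_1\st D$ and $v_2:B\to D$ with $v_2f=(1,u)$. Identify $C$ with $0\oplus C\st D$ and take $v=v_2-v_1$.
\end{proof}

\begin{lemma}\label{cancel}\
\begin{enumerate}[(1)]
\item If $f:A\to B$ and $g:B\to C$ are homomorphisms and $gf$ is strong, then $f$ is strong.
\item The pushout of a strong map along any homomorphism is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $B_0=B$, $C_0=C$ and $g_0=g$. Lemma \ref{extend}, applied to the strong map $gf$ and to $f$, gives $B_0\st B_1$ and $h_0:C_0\to B_1$ with $h_0gf=f$.

Suppose we have $B_n\st B_{n+1}$, $g_n:B_n\to C_n$ and $h_n:C_n\to B_{n+1}$. By Lemma \ref{extend}, $g_n$ extends to $g_{n+1}:B_{n+1}\to C_{n+1}$ for some $C_n\st C_{n+1}$. By the same lemma, $h_n$ extends to $h_{n+1}:C_{n+1}\to B_{n+2}$ for some $B_{n+1}\st B_{n+2}$.

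Taking unions, we obtain $B\st B_\omega$, $C\st C_\omega$, and maps $g_\omega:B_\omega\to C_\omega$ and $h_\omega:C_\omega\to B_\omega$ extending $g$ and $h_0$. As maps $A\to B_\omega\oplus C_\omega$,
\[
(1,g_\omega)\circ f=(f,gf)=(h_\omega,1)\circ gf.
\]
Both $(1,g_\omega)$ and $(h_\omega,1)$ are split monomorphisms. So the right-hand side is strong, and coherence shows that $f$ is strong.

(2) Let $P$ be the pushout of a strong map $A\to B$ and of $u:A\to C$. Lemma \ref{extend} gives a homomorphism $P\to D$ whose composite with $C\to P$ is strong. Now apply (1).
\end{proof}

The next proof uses the classical presentation of a direct limit, whose kernel is a directed union of direct summands.

\begin{lemma}\label{pure}
Every pure embedding is strong.
\end{lemma}
\begin{proof}
Let $A\pleq B$, and write $B/A$ as the direct limit of finitely presented modules $F_i$ over a directed poset $I$. Put $F=\bigoplus_{i\in I}F_i$, and let $K$ be the kernel of the canonical map $F\to B/A$.

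For a finite $J\subseteq I$ with a greatest element $j$, let $K_J$ be the kernel of the map $\bigoplus_{i\in J}F_i\to F_j$ given by the transition maps. This map splits, so $K_J$ is a direct summand of $F$. The $K_J$ form a directed family with union $K$. By smoothness, $K\st F$.

Since $A\pleq B$ and each $F_i$ is finitely presented, $F\to B/A$ lifts to $w:F\to B$. Then $w(K)\subseteq A$, and $A\to B$ is the pushout of $K\to F$ along $w\restriction K$. So it is strong by Lemma \ref{cancel}(2).
\end{proof}

Call $N$ \emph{$\st$-injective} if homomorphisms into $N$ extend along strong maps. By Lemma \ref{pure}, such a module is pure-injective.

\begin{lemma}\label{enough}
Every module $A$ has a $\st$-injective strong extension $N(A)$.
\end{lemma}
\begin{proof}
We first find $A\st A'$ such that $A'$ is pure in each of its strong extensions. List all pp-formulas with parameters from $A$ and no free variables. Build a continuous $\st$-chain starting at $A$ by treating them in turn: if the current formula holds in some strong extension of the current module, pass to that extension. Repeat the construction with the union, $\omega$ times in all, and let $A'$ be the final union. A formula over $A'$ that holds in a strong extension of $A'$ was made true when it was treated, so $A'$ is as required.

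Let $N$ be the pure-injective envelope of $A'$. By Lemma \ref{pure}, $A'\st N$. If $N\st D$, then $A'\pleq D$, so $N$ is a direct summand of $D$ by Fact \ref{pp}(3). Together with Lemma \ref{extend}, this shows that $N$ is $\st$-injective.
\end{proof}

\subsection{Which relations have amalgamation?}

\begin{proposition}\label{E}
If $E$ is pure-injective, then ${\leq_E}\in\LL^1_R$, and the pushout of a $\leq_E$-embedding along any homomorphism is a $\leq_E$-embedding.
\end{proposition}
\begin{proof}
Clearly $\leq_E$ is a coherent partial order that is invariant under isomorphisms. It contains $\pleq$, which gives the L\"owenheim--Skolem--Tarski axiom. A homomorphism to $E$ from a term of a continuous $\leq_E$-chain extends step by step to the union.

For smoothness, let $A$ be the union of a chain of submodules $A_i\leq_EB$, and let $u:A\to E$. Extending $u$ to $B$ amounts to solving in $E$ the system
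\[
x_{b+b'}=x_b+x_{b'},\quad x_{rb}=rx_b,\quad x_a=u(a)\qquad(b,b'\in B,\ r\in R,\ a\in A).
\]
A finite subsystem prescribes values only on some $A_i$, so it is solvable. By Fact \ref{pp}(2), the whole system is solvable.

Finally, let $P$ be the pushout of $A\leq_EB$ along $u:A\to C$. The map $C\to P$ is injective. Given $w:C\to E$, extend $wu$ to $B$. The universal property of $P$ then extends $w$ to $P$.
\end{proof}

\begin{theorem}\label{main}
For ${\st}\in\LL_R$ the following are equivalent:
\begin{enumerate}[(1)]
\item $(\rmod,\st)$ has the amalgamation property;
\item the pushout of a strong map along any homomorphism is strong;
\item ${\st}={\leq_E}$ for some pure-injective module $E$.
\end{enumerate}
These conditions imply ${\st}\in\LL^1_R$. In particular, $\pleq$ is the only member of $\LL^2_R$ with the amalgamation property.
\end{theorem}
\begin{proof}
Proposition \ref{E} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear.

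Assume (1). Let $E$ be the product of the modules $N(A_0)$ of Lemma \ref{enough}, where $A_0$ runs over representatives of the modules of cardinality at most $\kappa_R$. Then $E$ is $\st$-injective, hence pure-injective, and $A\st B$ implies $A\leq_EB$.

Conversely, let $A\leq_EB$, and let $A_0\pleq A$ have cardinality at most $\kappa_R$. There is a strong map $A_0\to E$. It extends to $A$ because $E$ is pure-injective, and then to $B$ because $A\leq_EB$. By Lemma \ref{cancel}(1), $A_0\st B$. The modules $A_0$ form a directed family with union $A$, so $A\st B$ by smoothness. This proves (3).

The remaining assertions follow from Lemma \ref{pure} and the fact that purity satisfies (2).
\end{proof}

\begin{remark}
For positive syntactic relations, amalgamation is shown in \cite[Proposition 5.16]{HMP} to be equivalent to closure under pushouts of pairs of strong maps.
\end{remark}

\begin{corollary}\label{types}
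If ${\st}\in\LL_R$ has the amalgamation property, then it is $(<\aleph_0)$-tame, and it is $\lambda$-stable whenever $\lambda^{\kappa_R}=\lambda$.
\end{corollary}
\begin{proof}
By Lemma \ref{enough}, every type over $A$ is realized in a $\st$-injective strong extension of $A$. Let $N,N'$ be two such extensions, and let $b\in N$, $b'\in N'$ and $X\subseteq A$. We claim that $\gtp(b/X;N)=\gtp(b'/X;N')$ if and only if $b$ and $b'$ have the same pp-type over $X$.

If the Galois types agree, this is witnessed by strong maps from $N$ and $N'$ into one module. These maps split, so the pp-types agree. If the pp-types agree, Fact \ref{pp}(2) gives $g:N\to N'$ and $h:N'\to N$ fixing $X$, with $g(b)=b'$ and $h(b')=b$. The split monomorphisms $(1,g)$ and $(h,1)$ into $N\oplus N'$ then witness that the Galois types agree. Tameness follows.

For stability we count pp-types in the usual way. The modules $N$ and $N'$ map to each other over $A$, so a tuple from $A$ has the same pp-type in both. For each pp-formula $\varphi(x,\bar y)$, record a tuple $\bar a_\varphi$ from $A$ with $N\models\varphi(b,\bar a_\varphi)$, if there is one. In that case $N\models\varphi(b,\bar a)$ if and only if $N\models\varphi(0,\bar a-\bar a_\varphi)$. So the record determines the pp-type of $b$ over $A$. If $|A|=\lambda$, there are at most $\lambda^{\kappa_R}$ records.
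\end{proof}

\section{The sublattices $\LL^1_R$ and $\LL^2_R$}

\subsection{The sublattice $\LL^1_R$}

Our unstable relations impose a weak condition on the modules of some class and a strong condition on all others. The model for this is the non-syntactic relation of \cite[Theorem 5.5]{HMP}.

\begin{proposition}\label{unst}
Let $\st_0$ be $\leq$ or $\pleq$, and let ${\st_1}\in\LL_R$ be contained in $\st_0$. Let $\mathcal D$ be a class of modules closed under isomorphisms, submodules, direct sums and unions of chains. Define
\[
A\st B\quad\Longleftrightarrow\quad A\st_0B\ \text{ and }\ (A\in\mathcal D\text{ or }A\st_1B).
\]
\begin{enumerate}[(1)]
\item ${\st}\in\LL_R$, and ${\st_1}\subseteq{\st}\subseteq{\st_0}$.
\item Suppose that some cyclic module $Rb$ is not in $\mathcal D$, and that there are $A_0\in\mathcal D$ and $B_0$ with $A_0\st_0B_0$ but $A_0\not\st_1B_0$. Then for every $\lambda\geq|A_0|+\kappa_R$ there is a module of cardinality $\lambda$ over which there are $2^\lambda$ types.
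\end{enumerate}
\end{proposition}
\begin{proof}
(1) The inclusions are clear. The first gives the L\"owenheim--Skolem--Tarski axiom and shows that direct summands are strong. Every extension of a module outside $\mathcal D$ is outside $\mathcal D$. So transitivity and coherence follow from the same axioms for $\st_0$ and $\st_1$. In a $\st$-chain, either all terms and the union lie in $\mathcal D$, or a final segment lies outside $\mathcal D$ and is a $\st_1$-chain. The chain axioms follow in the same way.

(2) Let $A=A_0^{(\lambda)}$. It lies in $\mathcal D$, and it has cardinality $\lambda$ because $A_0\neq0$. For $S\subseteq\lambda$ put
\[
B_S=B_0^{(S)}\oplus A_0^{(\lambda\setminus S)}\oplus Rb.
\]
Then $A\st B_S$. Any module occurring in a triple equivalent to $(b,A,B_S)$ contains a copy of $Rb$, so it is outside $\mathcal D$. Hence every strong map between such modules is a $\st_1$-embedding. By transitivity and coherence of $\st_1$, the set of $i<\lambda$ for which the $i$th copy of $A_0$ is $\st_1$-strong in the ambient module depends only on the type.

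For $B_S$ this set is $\lambda\setminus S$. Indeed, if $i\notin S$ the $i$th copy is a direct summand, while for $i\in S$ coherence would give $A_0\st_1B_0$. So the types $\gtp(b/A;B_S)$ are distinct.
\end{proof}

Recall that $Z(M)$ is the submodule of elements of $M$ whose annihilator is an essential left ideal. The module $M$ is \emph{singular} if $Z(M)=M$ and \emph{nonsingular} if $Z(M)=0$. If $Z_2(M)/Z(M)=Z(M/Z(M))$, then $M/Z_2(M)$ is nonsingular \cite[\S7]{La}.

\begin{remark}\label{sing}
The singular modules and the nonsingular modules both form classes with the closure properties required of $\mathcal D$. The first class omits $R$. If $R$ is not semisimple, it has a proper essential left ideal $L$, and the second class omits $R/L$.
\end{remark}

\begin{theorem}\label{L1}
The following are equivalent:
\begin{enumerate}[(1)]
\item $R$ is von Neumann regular;
\item every member of $\LL^1_R$ has the amalgamation property;
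\item every member of $\LL^1_R$ is stable.
\end{enumerate}
If they fail, some member of $\LL^1_R$ is not $\lambda$-stable for any $\lambda\geq\kappa_R$.
\end{theorem}
\begin{proof}
Over a regular ring every submodule is pure, so (1) implies (2). Corollary \ref{types} gives (2)$\Rightarrow$(3).

Suppose $R$ is not regular. Some principal left ideal $M$ is not a direct summand of $R$. As $R/M$ is finitely presented, $M$ is not pure in $R$, so it is not absolutely pure. The absolutely pure modules are those $N$ with $\operatorname{Ext}^1(F,N)=0$ for all finitely presented $F$, and so they are closed under extensions. Hence one of
\[
Z(M),\qquad Z_2(M)/Z(M),\qquad M/Z_2(M)
\]
is not absolutely pure. Call it $A_0$, and let $B_0$ be an extension in which it is not pure. Since $A_0$ is singular or nonsingular, Remark \ref{sing} allows us to apply Proposition \ref{unst} with ${\st_0}={\leq}$ and ${\st_1}={\pleq}$.
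\end{proof}

\subsection{The sublattice $\LL^2_R$}

By Theorem \ref{main}, amalgamation fails everywhere strictly above purity. We now show that $\wleq$ is strictly above purity whenever $R$ is not left pure semisimple.

We need some standard facts on the Grothendieck category $\mathcal G$ of additive functors from finitely presented right $R$-modules to abelian groups. Put $U=-\otimes R$.

\begin{fact}[{\cite[Chapters 10 and 12]{Pr}}]\label{fun}\
\begin{enumerate}[(1)]
\item $M\mapsto-\otimes M$ is a full embedding of $\rmod$ into $\mathcal G$. The injective objects of $\mathcal G$ correspond to the pure-injective modules.
\item An $n$-tuple $\bar a$ of $M$ determines a map $U^n\to-\otimes M$. Sending $\pp^M(\bar a)$ to the kernel of this map is an isomorphism from the lattice of pp-$n$-types onto the lattice of subobjects of $U^n$, and it preserves finite generation. The injective envelope of the image of the map is $-\otimes H(\bar a)$.
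\item The functors $\Hom(C,-)$, with $C$ a finitely presented right module, generate $\mathcal G$. If $C$ has a local endomorphism ring, $\Hom(C,-)$ has a largest proper subobject.
\end{enumerate}
\end{fact}

We identify pp-types with subobjects, and a formula with the type it generates. Adding dummy variables replaces a subobject $p$ by $p\oplus0$. The intersection of the maximal subobjects of $Y\in\mathcal G$ is denoted by $\operatorname{rad}Y$.

The first assertion of the next lemma is a case of a theorem of G\'omez Pardo and Guil Asensio \cite{GG}. We include a proof, which follows Osofsky's argument \cite{Os2}.

\begin{lemma}\label{KS}
Suppose that every finitely generated module is pure-injective. Then every finitely presented module is a finite direct sum of modules with local endomorphism rings. Moreover, $Y/\operatorname{rad}Y$ is semisimple for every $Y\in\mathcal G$.
\end{lemma}
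\begin{proof}
Let $M$ be finitely presented. By Fact \ref{pp}(2), it suffices to show that $M$ is a finite direct sum of indecomposables. If it is not, it has nonzero orthogonal idempotent endomorphisms $e_n$, $n<\omega$. For $T\subseteq\omega$ let $K_T=\bigoplus_{n\in T}e_nM$, a pure submodule of $M$, and let $M_T$ be a hull of $K_T$ in $M$. Being a direct summand, $M_T$ is finitely generated. Put $K=K_\omega$.

Let $\mathcal A$ be a maximal almost disjoint family containing a partition $\{T_i\mid i<\omega\}$ of $\omega$ into infinite sets. Finitely many members of $\mathcal A$ become disjoint after removing a finite set. Splitting off the corresponding summands $e_nM$ from their modules $M_T$ leaves hulls of disjoint parts of $K$. The sum of these hulls and of a hull of the rest of $K$ is direct and is a summand of $M$, by Fact \ref{pp}(3). It follows that the images of the $M_T$, $T\in\mathcal A$, are independent in $M/K$, and that each finite sum of them is a direct summand. So their sum is pure.

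As $M/K$ is pure-injective, it has an endomorphism that is the identity on the image of each $M_{T_i}$ and zero on the images of the other $M_T$, $T\in\mathcal A$. Since $M$ is finitely presented and $K$ is pure, this endomorphism lifts to an endomorphism $f$ of $M$. Now $(f-1)M_{T_i}$ is a finitely generated submodule of $K$, so $e_nfe_n=e_n$ for almost all $n\in T_i$. Likewise, for each other $T\in\mathcal A$ we have $e_nfe_n=0$ for almost all $n\in T$. Choose $n_i\in T_i$ with $e_{n_i}fe_{n_i}=e_{n_i}$. The infinite set $\{n_i\mid i<\omega\}$ is then almost disjoint from every member of $\mathcal A$, a contradiction.

We pass to right modules by the usual transpose argument. The ring $R$ is semiperfect. So every map between finitely generated projective left modules is the direct sum of a minimal presentation of its cokernel and of maps $1_P$ and $P\to0$. An endomorphism of a minimal presentation is invertible if and only if it induces an automorphism of the cokernel. Hence, in the category of such maps, every object is a finite direct sum of objects with local endomorphism rings. By the duality $\Hom(-,R)$, the same holds for maps between finitely generated projective right modules. Taking cokernels, it holds for finitely presented right modules.

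By Fact \ref{fun}(3), $\mathcal G$ is therefore generated by objects with a largest proper subobject. Any map from such an object to $Y$ sends that subobject into $\operatorname{rad}Y$. So $Y/\operatorname{rad}Y$ is a sum of simple objects.
\end{proof}

\begin{theorem}\label{weak}
${\wleq}={\pleq}$ if and only if $R$ is left pure semisimple.
\end{theorem}
\begin{proof}
If $R$ is left pure semisimple, both relations are the direct summand relation. Conversely, assume ${\wleq}={\pleq}$. By Fact \ref{hmp}(1), every finitely generated module is pure-injective, so Lemma \ref{KS} applies.

In Claims 1--3, $\bar a$ is a finite tuple, $H=H(\bar a)$ is its hull, and $\bar b$ is a finite tuple of $H$.

\claim{1} If $\pp^M(\bar a')=\pp^H(\bar a)$, then there are $\bar b'$ in $M$ with $\pp^M(\bar a',\bar b')=\pp^H(\bar a,\bar b)$ and a homomorphism $M\to H$ sending $(\bar a',\bar b')$ to $(\bar a,\bar b)$.

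\pf{1} By Fact \ref{pp}(2), $H$ maps to the pure-injective envelope of $M$ with $\bar a\mapsto\bar a'$. So $\exists\bar y\bigwedge\pp^H(\bar a,\bar b)$ holds of $\bar a'$ in that envelope. By our assumption it holds in $M$; let $\bar b'$ be a witness. Choose $g:M\to H$ with $g(\bar a')=\bar a$. Then
\[
\pp^H(\bar a,\bar b)\subseteq\pp^M(\bar a',\bar b')\subseteq\pp^H(\bar a,g(\bar b')).
\]
Hence some endomorphism $\alpha$ of $H$ fixes $\bar a$ and sends $\bar b$ to $g(\bar b')$. It is an automorphism, so the three types are equal, and $\alpha^{-1}g$ is the required map.

\claim{2} $\pp^H(\bar a,\bar b)$ is generated by $\pp^H(\bar a)$ and a single formula $\chi(\bar x,\bar y)$.

\pf{2} Put $p=\pp^H(\bar a)$, and let $(C_\varphi,\bar c_\varphi)$ be a free realization of each $\varphi\in p$. Let $P$ be the quotient of $\bigoplus_{\varphi\in p}C_\varphi$ that identifies all the tuples $\bar c_\varphi$ with one tuple $\bar a'$. Then $\bar a'$ satisfies $p$, and $P$ maps to $H$ with $\bar a'\mapsto\bar a$. So $\pp^P(\bar a')=p$.

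Take $\bar b'$ in $P$ as in Claim 1. The tuple $(\bar a',\bar b')$ is the image of a tuple of the module $P_0$ formed in the same way from finitely many of the $C_\varphi$. As $P_0$ is finitely presented, the type of that tuple is generated by one formula $\chi$.

Suppose $(\bar c,\bar d)$ satisfies $p(\bar x)$ and $\chi(\bar x,\bar y)$ in some module $N$. Fact \ref{pp}(1) gives maps to $N$ from $P_0$ and from the remaining $C_\varphi$. They combine to a map $P\to N$ with $(\bar a',\bar b')\mapsto(\bar c,\bar d)$. Thus $p$ and $\chi$ generate $\pp^P(\bar a',\bar b')=\pp^H(\bar a,\bar b)$.

\claim{3} If $L$ is a direct summand of $H/\langle\bar a\rangle$, then each finite tuple of $L$ lies in a finitely presented direct summand of $L$.

\pf{3} Let the tuple be the image $\bar c$ of $\bar b$, and take $\chi$ from Claim 2. Then $\bar c$ satisfies $\chi(\bar0,\bar y)$. If $\bar d$ satisfies this formula in a pure-injective module $N$, then some map $H\to N$ sends $(\bar a,\bar b)$ to $(\bar0,\bar d)$, and this map factors through $H/\langle\bar a\rangle$. So $\chi(\bar0,\bar y)$ generates $\pp^L(\bar c)$.

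Let $(C,\bar c')$ be a free realization of this formula. As $C$ is pure-injective, $H(\bar c')$ is a direct summand of $C$ and is therefore finitely presented. A map $C\to L$ with $\bar c'\mapsto\bar c$ restricts to a split monomorphism on $H(\bar c')$, by Fact \ref{pp}(3).

\claim{4} Every nonzero module $M$ has a maximal submodule.

\pf{4} Take $0\neq a\in M$, and let $H$ be its hull in the pure-injective envelope of $M$. Either $H=Ra$ or Claim 3 applies, and in both cases $H$ has a nonzero finitely generated quotient $N$. Let $\bar b$ lift generators of $N$. By Claim 1, some map $M\to H$ has $\bar b$ in its image. So $N$ is a quotient of $M$.

\claim{5} If $p\subseteq U$ is not finitely generated, then each formula $\varphi\in p$ lies in a maximal subobject of $p$.

\pf{5} It suffices to find $p'\subsetneq p$ containing $\varphi$ with $p/p'$ finitely generated. Let $a$ have pp-type $p$ and put $H=H(a)$.

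Suppose first that $H$ is not finitely generated. Applying Claim 3 twice, write
\[
H/Ra=N_0\oplus N\oplus N_1,
\]
where $N_0$ is finitely presented and contains the images of witnesses for $\varphi(a)$, and $N$ is nonzero and finitely presented. Let $H'$ be the preimage of $N_0\oplus N_1$ in $H$, and put $p'=\pp^{H'}(a)$. Then $\varphi\in p'\subseteq p$.

Lifting a finite presentation of $N$ shows that $H$ is obtained from $H'$ by adjoining finitely many generators $\bar y$ subject to a finite system of equations $\sigma(a,\bar y)$. Let $\psi(x)$ be $\exists\bar y\,\sigma(x,\bar y)$. A homomorphism from $H'$ extends to $H$ whenever its value at $a$ satisfies $\psi$. By Fact \ref{pp}(2), it follows that $p=p'+\psi$. Also $\psi\notin p'$, since otherwise the identity of $H'$ would extend to a non-surjective endomorphism of $H$ fixing $a$.

Suppose next that $H$ is generated by an $m$-tuple $(a,\bar b)$, say $H=R^m/I$. For $I'\leq R^m$, let $q(I')$ be the pp-type of the canonical generators of $R^m/I'$. It is generated by the equations belonging to $I'$. By Claim 2, $q(I)=p+\chi$ for some formula $\chi$. Choose a finitely generated $I_0\leq I$ with $\varphi,\chi\in q(I_0)$.

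As $p$ is not finitely generated, $H$ is not finitely presented, so $I_0\neq I$. By Claim 4, $I$ has a maximal submodule $I'$ containing $I_0$. Then $q(I)/q(I')$ is nonzero and finitely generated, and $q(I)=p+q(I')$. Hence $p'=p\cap q(I')$ is as required.

\claim{6} Every subobject $S$ of a quotient $X=U/q$ has a finitely generated essential extension inside $X$.

\pf{6} Let $a$ have pp-type $q$. By Fact \ref{fun}, the injective envelope of $X$ is $-\otimes H(a)$, and we can write $H(a)=H_1\oplus H_2$ with $-\otimes H_1$ an injective envelope of $S$. Write $a=a_1+a_2$ accordingly. Then
\[
X\cap(-\otimes H_1)=\pp(a_2)/q
\]
is an essential extension of $S$.

By Claim 2, $\pp(a,a_1)$ is generated by $q(x)$ and a formula $\chi(x,y)$. Projecting to $H_2$ shows that $a_2$ satisfies $q(x)$ and $\chi(x,0)$. Conversely, if $\theta\in\pp(a_2)$, then $\theta(x-y)$ follows from $q(x)$ and $\chi(x,y)$. So $\theta(x)$ follows from $q(x)$ and $\chi(x,0)$. Thus $\pp(a_2)/q$ is finitely generated, which proves Claim 6.

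\smallskip
Suppose now that $R$ is not left pure semisimple. By Fact \ref{pp}(4) and Zorn's lemma, there is $p\subseteq U$ maximal among the subobjects that are not finitely generated. Then $U/p$ is noetherian. Put $q=\operatorname{rad}p$. By Lemma \ref{KS}, $S=p/q$ is semisimple.

The object $S$ is not finitely generated. Otherwise $p=q+\varphi$ for some formula $\varphi$, and no maximal subobject of $p$ could contain $\varphi$, contrary to Claim 5. Hence $S=\bigoplus_{i<\omega}S_i$ with no $S_i$ finitely generated.

By Claim 6, each $S_i$ has a finitely generated essential extension $C_i$ in $U/q$, and necessarily $C_i\neq S_i$. Essential extensions of independent subobjects are independent. So the infinite direct sum $\bigoplus_{i<\omega}C_i/S_i$ embeds in $(U/q)/S=U/p$. This contradicts the fact that $U/p$ is noetherian.
\end{proof}

\begin{corollary}\label{L2}
If $R$ is left pure semisimple, then $\LL^2_R=\{\pleq\}$. Otherwise no member of $\LL_R$ above $\wleq$, including $\wleq$ itself, has the amalgamation property.
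\end{corollary}
\begin{proof}
The first assertion is clear, and the second follows from Theorems \ref{main} and \ref{weak}.
\end{proof}

\begin{theorem}\label{L}
The following are equivalent:
\begin{enumerate}[(1)]
\item $R$ is semisimple;
\item every member of $\LL_R$ has the amalgamation property;
\item every member of $\LL_R$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R$ is semisimple, then $\LL_R=\{\leq\}$, so (1) implies (2). Corollary \ref{types} gives (2)$\Rightarrow$(3). By Theorem \ref{L1}, it remains to find an unstable relation when $R$ is regular but not semisimple.

We first find a cyclic module $A_0$ that is not injective and is singular or nonsingular. A regular ring is nonsingular, so if $R$ is not left self-injective we take $A_0=R$. Suppose that it is left self-injective. By Osofsky's theorem \cite{Os1}, a ring whose cyclic modules are all injective is semisimple, so some $R/L$ is not injective. The left ideal $L$ is essential in a direct summand $Re$ of $R$, and $R/L\cong Re/L\oplus R(1-e)$. Hence $A_0=Re/L$ is singular and not injective.

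Over a regular ring, pure-injective modules are injective. So $A_0$ is not pure-injective, and by Fact \ref{hmp}(1) the relation $\wleq$ fails between $A_0$ and its pure-injective envelope $B_0$. Apply Proposition \ref{unst} and Remark \ref{sing} with ${\st_0}={\pleq}$ and ${\st_1}={\wleq}$.
\end{proof}

\begin{question}\label{q}
Does $\LL^2_R$ have an unstable member whenever $R$ is not left pure semisimple? The preceding argument gives one whenever some finitely generated singular or nonsingular module is not pure-injective.
\end{question}

\section{The lattice over $\Z$}

\subsection{Amalgamation}

The \emph{cocyclic} groups are the groups $\Z(p^n)$ with $p$ prime and $1\leq n\leq\infty$. For a set $\mathcal T$ of them, write $A\leq^{\mathcal T}B$ if $A\leq B$ and $A\otimes T\to B\otimes T$ is injective for all $T\in\mathcal T$. For $T=\Z(p^n)$ with $n$ finite, the condition says that $A\cap p^nB=p^nA$.

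\begin{theorem}\label{Z}
The members of $\LL_\Z$ with the amalgamation property are the relations $\leq^{\mathcal T}$, and there are $2^{\aleph_0}$ of them. Such a relation is positive syntactic if and only if it is pleasant.
\end{theorem}
\begin{proof}
A pure-injective abelian group $E$ is the pure-injective envelope of a direct sum of divisible groups, groups $\Z(p^n)$ with $n$ finite, and groups $J_p$ of $p$-adic integers \cite[Chapter 6]{Fu}. Each of these is a direct summand of $E$, and $E$ is a direct summand of their product. So $\leq_E$ is the intersection of the relations that they define.

Divisible groups impose no condition. The others are the character groups $T^+=\Hom(T,\mathbb Q/\Z)$ of the cocyclic groups $T$, and $\Hom(A,T^+)\cong(A\otimes T)^+$. The description now follows from Theorem \ref{main} and Proposition \ref{E}. There are $2^{\aleph_0}$ sets $\mathcal T$, and different sets of groups of prime order give different relations.

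If $\mathcal T$ contains $\Z(p^n)$ for infinitely many finite $n$, then $\Z(p^\infty)$ is their direct limit and may be deleted from $\mathcal T$. If these deletions leave only finite groups, then $\leq^{\mathcal T}$ is defined by formulas $\exists y\,(p^ny=x)$, so it is pleasant.

Otherwise there are $p$ and $k\geq1$ such that $\Z(p^\infty)\in\mathcal T$ and $\Z(p^n)\notin\mathcal T$ for $k<n<\infty$. Let $B=\Z(p^\infty)\oplus\Z/p^k\Z$. For $n\geq k$, let $A_n$ be generated by $(c_n,1)$, where $c_n$ has order $p^n$. The map $A_n/p^jA_n\to B/p^jB$ is an isomorphism for $j\leq k$, and $A_n\otimes T=0$ for all other $T\in\mathcal T$. So $A_n\leq^{\mathcal T}B$.

The group $B^\omega$ is the sum of a divisible group and a bounded group, so $B^\omega\otimes\Z(p^\infty)=0$. On the other hand, $\prod_nA_n$ maps onto $J_p$ by taking $p$-adic limits along a nonprincipal ultrafilter, so $(\prod_nA_n)\otimes\Z(p^\infty)\neq0$. Thus $\leq^{\mathcal T}$ is not closed under products, and it is not positive syntactic.
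\end{proof}

\begin{example}
The proof shows that $\mathcal T=\{\Z(p^\infty)\}$ gives a relation with amalgamation that is not positive syntactic. In the other direction, let $\Sigma$ consist of the first-order formula $\exists y\,(py=x\wedge px=0)$. Then $p\Z\leq_\Sigma\Z$, but the pushout $p\Z/p^2\Z\leq\Z/p^2\Z$ is not strong. By Theorem \ref{main}, $\leq_\Sigma$ fails amalgamation. This answers the amalgamation part of \cite[Question 4.19]{HMP} negatively.
\end{example}

\subsection{Antichains and stability}

\begin{proposition}\label{Zunst}
The relation of \cite[Theorem 5.5]{HMP} is not $\lambda$-stable for any infinite $\lambda$. The lattice $\LL^2_\Z$ also has an unstable member.
\end{proposition}
\begin{proof}
That relation holds of $A\leq B$ when each element of $A$ of infinite order is divisible by the same integers in $A$ as in $B$. It holds trivially if $A$ is torsion. If $z\in A$ has infinite order, it is equivalent to $A\pleq B$: a torsion element $a$ is divisible by $n$ exactly when the element $a+nz$ of infinite order is. So it is the relation of Proposition \ref{unst} for the class $\mathcal D$ of torsion groups, ${\st_0}={\leq}$ and ${\st_1}={\pleq}$. Take $B_0=\Z/p^2\Z$ and $A_0=pB_0$.

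For the second assertion, let $\mathcal D$ be the class of torsion-free groups, ${\st_0}={\pleq}$ and ${\st_1}={\wleq}$. Take $A_0=\Z$, with $B_0$ its pure-injective envelope, and use Fact \ref{hmp}(1).
\end{proof}

As in \cite[Lemma 5.1]{HMP}, we use an almost disjoint family $\mathcal A$ of $2^{\aleph_0}$ infinite sets of primes, which we take to be odd. For $S\in\mathcal A$, let $\varphi_S(x)$ say that $x$ is divisible by $2$ and by every prime in $S$. Let $G_S=\langle1/p\mid p\in S\rangle\leq\mathbb Q$. A nonzero element of $G_S$ is divisible by only finitely many primes outside $S$.

For $\mathcal F\subseteq\mathcal A$, let $\leq_{\mathcal F}$ be the relation defined by the formulas $p\mid x$, for $p$ an odd prime, together with the formulas $\varphi_S$ for $S\in\mathcal F$.

\begin{theorem}\label{anti}
The map $\mathcal F\mapsto{\leq_{\mathcal F}}$ is an order embedding of the power set of $\mathcal A$ into $\LL^1_\Z$. Hence $\LL^1_\Z$ has an uncountable chain and an antichain of cardinality $2^{2^{\aleph_0}}$.
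\end{theorem}
\begin{proof}
The relation $\leq_{\mathcal F}$ contains purity. The only AEC axiom that is not immediate is that each term $A_i$ of a chain is strong in the union $A$. Divisibility by an odd prime passes from $A$ to some later term, and from there to $A_i$. So if $a\in A_i$ satisfies $\varphi_S$ in $A$, with $S\in\mathcal F$, then it satisfies $\varphi_S$ in any later term in which it is divisible by $2$. Therefore it satisfies $\varphi_S$ in $A_i$.

The subgroup $2G_S$ has index $2$ in $G_S$, so it reflects divisibility by odd primes. For $T\neq S$, only $0$ satisfies $\varphi_T$ in $G_S$. The element $2$ satisfies $\varphi_S$ in $G_S$ but not in $2G_S$. Hence $2G_S\leq_{\mathcal F}G_S$ if and only if $S\notin\mathcal F$, and the map is an order embedding. The power set of $\mathcal A$ has chains and antichains of the stated sizes.
\end{proof}

No larger antichain exists, since $|\LL^1_\Z|\leq2^{2^{\aleph_0}}$ by \cite[Proposition 4.3]{HMP}. The same relations show that the cardinals in Fact \ref{hmp}(2) are optimal for $\mu=\aleph_0$, and that those in Corollary \ref{types} depend on amalgamation.

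\begin{proposition}\label{spec}
For infinite $\lambda$, the relation $\leq_{\mathcal A}$ is $\lambda$-stable if and only if $\lambda^{2^{\aleph_0}}=\lambda$.
\end{proposition}
\begin{proof}
Fact \ref{hmp}(2) gives one direction. Suppose $\lambda^{2^{\aleph_0}}>\lambda$, and choose $\mathcal F\subseteq\mathcal A$ of cardinality $\min(\lambda,2^{\aleph_0})$. Then $\lambda^{|\mathcal F|}>\lambda$. Let $\Z_{(2)}$ be the group of rationals with odd denominator, and put
\[
A=\bigoplus_{S\in\mathcal F,\ i<\lambda}G_S\,a_{S,i},\qquad A'=A\oplus\Z_{(2)}b.
\]
For $\eta:\mathcal F\to\lambda$, let $B_\eta\leq\mathbb Q\otimes A'$ be generated by $A'$ and the elements $(b-a_{S,\eta(S)})/2$ for $S\in\mathcal F$. The vector space $A'/2A'$ has a basis consisting of $b$ and the $a_{S,i}$. Its subspace $2B_\eta/2A'$ is spanned by the vectors $b+a_{S,\eta(S)}$.

We check that $A\leq_{\mathcal A}B_\eta$. Divisibility by odd primes is reflected, because $B_\eta/A'$ is a $2$-group and $A$ is a direct summand of $A'$. Let $x\in A$ satisfy $\varphi_T$ in $B_\eta$. Then $x$ is divisible in $A$ by all primes in $T$, so it involves only generators of the form $a_{T,i}$. Modulo $2A'$ it is a sum of distinct vectors $b+a_{S,\eta(S)}$. Only $S=T$ could occur in this sum, and it does not, because $x$ does not involve $b$. So $x\in2A$, and $x$ satisfies $\varphi_T$ in $A$.

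Finally, $b-a_{S,i}$ satisfies $\varphi_S$ in $B_\eta$ if and only if $i=\eta(S)$. Strong maps preserve and reflect $\varphi_S$, so the types $\gtp(b/A;B_\eta)$ are distinct. Since $|A|=\lambda$, the relation is not $\lambda$-stable.
\end{proof}

\end{document}
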